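\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of a free Berry-Esseen theorem]
{A short proof of the Berry-Esseen type theorem for the
operator-valued free central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Speicher's estimate for the Cauchy transforms in the
operator-valued free central limit theorem, and obtain a sharper bound. The resolvent of
the normalized sum is approximated by one explicit series over reduced words. The
expectation of this series is exactly the semicircular Cauchy transform, and the error is
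estimated by orthogonality.
\end{abstract}

\maketitle

\section{Introduction}

Normalized sums of free, centered and identically distributed variables converge to a
semicircular element. This holds for one variable, for tuples, and for operator-valued
variables \cite{V85,Sp90,V95,Sp98}. For one scalar variable, Chistyakov and G\"otze
\cite{CG} and Kargin \cite{K} showed that the error in the Kolmogorov distance is at most
of order $1/\sqrt n$, as in the classical Berry-Esseen theorem. For several variables,
Speicher \cite{Sp07} proposed to measure the error by operator-valued Cauchy transforms,
and he proved a bound of the same order which involves only second and fourth moments.

We know of two ways to such a bound. The one in \cite{Sp07} (see also \cite{MS}) removes
one summand at a time to derive an approximate quadratic equation for the Cauchy
transform. It then proves that this equation is stable, following Haagerup and
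Thorbj\o rnsen \cite{HT} and using the uniqueness theorem of \cite{HRS}. The shorter way is
the Lindeberg method of Banna and Mai \cite{BM}, which builds on \cite{BC}. There one
adjoins $n$ free semicircular elements, exchanges the summands for them one by one, expands
each resolvent to third order, and evaluates the resulting mixed moments of summands and
resolvents. A further approach, the coupling of Jekel and Liu \cite{JL}, gives estimates in
terms of operator norms.

Here we write down an approximate resolvent and multiply it out. This gives the following
theorem, in which \eqref{eq:original} is Theorem 1 of \cite{Sp07}.

\begin{theorem}\label{thm:main}
Let $E:\cA\to\cB$ be an operator-valued probability space, and let
$X_1,X_2,\dots\in\cA$ be selfadjoint, free with respect to $E$, and identically
distributed over $\cB$, with $E[X_i]=0$. Put $\eta(b):=E[X_ibX_i]$ and
$$\alpha_2:=\Vert\eta\Vert,\qquad
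\alpha_4:=\sup_{b\in\cB,\ \Vert b\Vert=1}\Vert E[X_ibX_iX_ib^*X_i]\Vert.$$
For $b$ in $\cB_+:=\{b\in\cB\mid \Im b\text{ is positive and invertible}\}$ put
$$S_n:=\frac{X_1+\cdots+X_n}{\sqrt n},\qquad
G_n(b):=E\Bigl[\frac1{b-S_n}\Bigr],\qquad
\rho:=\Bigl\Vert\frac1{\Im b}\Bigr\Vert,$$
and let $G$ be the Cauchy transform of a $\cB$-valued semicircular element with covariance
$\eta$.

Then, for every $b\in\cB_+$ and every $n\in\NN$,
\begin{equation}\label{eq:main}
\Vert G_n(b)-G(b)\Vert\leq
\Bigl(\sqrt{\frac{\alpha_4}n}+\frac{\alpha_2}n\Bigr)\cdot\rho^3\cdot
\min\{1,\sqrt{\alpha_2}\,\rho\}.
\end{equation}
In particular,
\begin{equation}\label{eq:original}
\Vert G_n(b)-G(b)\Vert\leq 4c_n(b)\,(\Vert b\Vert+\alpha_2\rho)\,\rho^2,
\end{equation}
where
$$c_n(b):=\frac{\rho^3}{\sqrt n}\sqrt{\alpha_2}\,
\Bigl(2\alpha_2+\sqrt{\alpha_4+2\alpha_2^2}\Bigr)+\frac{\rho^4}n\alpha_2^2.$$
\end{theorem}

For large $\rho$ the bound \eqref{eq:main} grows like $\rho^3$, whereas the bound in
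\cite{BM} grows like $\rho^4$. The approximate resolvent is
$$W=\sum_{k\geq0}\ \sum_{i_1\neq i_2\neq\dots\neq i_k}
n^{-k/2}\,gX_{i_1}gX_{i_2}\cdots gX_{i_k}g,\qquad g=G(b).$$
Freeness says that the terms of this series are orthogonal and that $E[W]=g$. The quadratic
equation for $g$ makes the series converge, and it also turns $(b-S_n)W-1$ into a sum of
centered terms of total size $O(1/\sqrt n)$. No stability argument, auxiliary semicircular
variables or resolvents of partial sums are needed, and we never compute a mixed moment
which contains a resolvent. Freeness enters once, directly through its definition.

The ingredients have a history. Orthogonality of reduced words underlies Voiculescu's free
product construction \cite{V85}. Writing the inverse of a free sum as a series of
alternating centered products is the idea of Haagerup's treatment of the $R$-transform
\cite{H}, developed further by Lehner \cite{Le} and, with amalgamation, by Aagaard
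\cite{Aa}; the non-backtracking identities in \cite{BoC} are of the same kind. The use of
the imaginary part of the quadratic equation, as in \eqref{eq:P} below, is familiar from
the matrix Dyson equation \cite{AEK}. What we have not seen elsewhere is the idea of
building the series from the summands themselves and the \emph{limiting} Cauchy transform,
and using it as an approximate inverse.

Section \ref{sect:multi} recalls what the theorem says about several scalar variables.
Section \ref{sect:proof}, which does not depend on it, contains the proof.

\section{The multivariate case}\label{sect:multi}

\subsection{Setting}
Let $(x_i^{(1)},\dots,x_i^{(d)})$, $i\in\NN$, be free and identically distributed tuples of
centered selfadjoint elements in a $C^*$-probability space $(\cC,\varphi)$. Let $\beta_2$
and $\beta_4$ be the largest absolute values of the joint moments of one tuple of order two
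and four, respectively. The normalized sums converge to a semicircular family
$(s_1,\dots,s_d)$ with the same covariance.

\subsection{Passage to matrix coefficients}
As in \cite{Sp07}, choose selfadjoint $b_1,\dots,b_d\in\cB:=M_N(\CC)$ and put
$X_i:=\sum_k b_k\otimes x_i^{(k)}$. These elements are free with respect to
$E=\mathrm{id}\otimes\varphi$, and $G$ is the Cauchy transform of $\sum_k b_k\otimes s_k$.
With $L:=\sum_k\Vert b_k\Vert$, multiplying out gives $\alpha_2\leq\beta_2L^2$ and
$\alpha_4\leq\beta_4L^4$. Hence \eqref{eq:main} yields, for every matrix size $N$,
$$\Vert G_n(b)-G(b)\Vert\leq
L^2\Bigl(\sqrt{\frac{\beta_4}n}+\frac{\beta_2}n\Bigr)\Bigl\Vert\frac1{\Im b}\Bigr\Vert^3.$$

\section{Proof of the operator-valued estimate}\label{sect:proof}

\subsection{Setting}
We only need that $1\in\cB\subset\cA$ are $C^*$-algebras and that $E$ is a conditional
expectation, that is, a positive unital $\cB$-bimodule map. Put
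$\Vert u\Vert_2:=\Vert E[u^*u]\Vert^{1/2}$. This is a seminorm, and for $a,u\in\cA$ we have
the standard inequalities \cite[Chapter 1]{La}
$$\Vert au\Vert_2\leq\Vert a\Vert\,\Vert u\Vert_2,\qquad
\Vert E[a^*u]\Vert\leq\Vert a\Vert_2\Vert u\Vert_2,\qquad
\Vert u-E[u]\Vert_2\leq\Vert u\Vert_2.$$
So $E$ and left multiplication by elements of $\cA$ extend continuously to the separated
completion $\cH$ of $(\cA,\Vert\cdot\Vert_2)$, and the inequalities remain valid for
$u\in\cH$.

Fix $n$ and $b\in\cB_+$, and write $R:=(b-S_n)^{-1}$ and $g:=G(b)$. Recall that an element
with imaginary part $\geq1/\rho$ is invertible, and that its inverse has norm $\leq\rho$
and imaginary part $\leq0$. Thus $R$, $b^{-1}$ and $g$ have norm at most $\rho$, and
$\Im g\leq0$. The one further fact which we need about $g$ is the semicircular equation
$bg=1+\eta(g)g$; see \cite{V95} and \cite[Theorem 4.1.12]{Sp98}. Since
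$\Im(b-\eta(g))\geq\Im b$, it shows that $g$ is invertible and
\begin{equation}\label{eq:semi}
b=g^{-1}+\eta(g).
\end{equation}

A \emph{word} is a sequence $w=(i_1,\dots,i_k)$ in $\{1,\dots,n\}$, of length
$|w|=k\geq0$, in which neighbouring letters are different. Let $\cA_i^\circ$ consist of the
centered elements of the algebra generated by $\cB$ and $X_i$. Freeness means that
$E[a_1\cdots a_k]=0$ whenever $(i_1,\dots,i_k)$ is a nonempty word and
$a_r\in\cA_{i_r}^\circ$ for all $r$. Let $\cL_i$ be the linear span of $\cB$ and of all
such products with $i_1\neq i$. For $a\in\cA_i^\circ$, $u\in\cL_i$ and $a'\in\cA_j^\circ$,
$u'\in\cL_j$ we then have
\begin{equation}\label{eq:free}
E[au]=0,\qquad E[(au)^*a'u']=\delta_{ij}\,E\bigl[u^*E[a^*a']u'\bigr].
\end{equation}
Indeed, $au$ is a sum of alternating centered products. So is $u^*a^*a'u'$ if $i\neq j$,
and so is $u^*(a^*a'-E[a^*a'])u'$ if $i=j$. In particular, for $a_i\in\cA_i^\circ$ and
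$u_i\in\cL_i$,
\begin{equation}\label{eq:pyth}
E\Bigl[\sum_i a_iu_i\Bigr]=0,\qquad
\Bigl\Vert\sum_i a_iu_i\Bigr\Vert_2^2\leq\sum_i\Vert a_i\Vert_2^2\,\Vert u_i\Vert_2^2.
\end{equation}
By continuity, \eqref{eq:pyth} also holds for $u_i$ in the closure of $\cL_i$ in $\cH$.

\subsection{The approximate resolvent}
For a word $w=(i_1,\dots,i_k)$ put
$$M_w:=n^{-k/2}\,gX_{i_1}\cdots gX_{i_k}\,g\qquad(M_\emptyset=g),$$
and let $\Phi$ be the positive map $\Phi(c):=g^*\eta(c)g$ on $\cB$. We have
$gX_i\in\cA_i^\circ$. So we can use \eqref{eq:free} to remove the first letters of two
words $v$ and $w$, and induction on the length gives
\begin{equation}\label{eq:orth}
E[M_v^*\,c\,M_w]=\delta_{vw}\,n^{-|w|}\,\Phi^{|w|}(g^*cg)\qquad(c\in\cB).
\end{equation}
(Each step replaces $c$ by $\eta(g^*cg)/n$, or gives zero if the first letters differ or
if exactly one of the words is empty.)

Put $P:=-\Im g$, so that $0\leq P\leq\rho$. Since $P=g^*(\Im g^{-1})g$, the imaginary part
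of \eqref{eq:semi} reads
\begin{equation}\label{eq:P}
P-\Phi(P)=g^*(\Im b)g\geq g^*g/\rho.
\end{equation}
As $g$ is invertible, this implies $\Phi(P)\leq\theta P$ for some $0<\theta<1$. Now let $F$
be a finite set of words with lengths between $m$ and $l$, and put $u:=\sum_{w\in F}M_w$.
There are at most $n^k$ words of length $k$, so \eqref{eq:orth} and \eqref{eq:P} give
$$E[u^*u]\leq\sum_{k=m}^l\Phi^k(g^*g)
\leq\rho\sum_{k=m}^l\bigl(\Phi^k(P)-\Phi^{k+1}(P)\bigr)
\leq\rho\,\Phi^m(P)\leq\theta^m\rho^2.$$
Hence the sum of the $M_w$ over any set of words converges in $\cH$ and has
$\Vert\cdot\Vert_2$-norm at most $\rho$. This applies to
$$W:=\sum_wM_w,\qquad W_i:=\sum_{w\text{ not starting with }i}M_w,$$
and to $W-g$. Note that $W_i$ lies in the closure of $\cL_i$. Sorting the words by their
first letter, we find
\begin{equation}\label{eq:rec}
W-W_i=\frac1{\sqrt n}\,gX_iW_i,\qquad W-g=\sum_{i=1}^n(W-W_i).
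\end{equation}
In particular $E[W]=g$, by \eqref{eq:pyth}.

\subsection{The main estimate}
By \eqref{eq:rec},
$$S_nW=\frac1{\sqrt n}\sum_iX_iW_i+\frac1n\sum_iX_igX_iW_i
=g^{-1}W-1+\frac1n\sum_iX_igX_iW_i.$$
We subtract this from $bW=g^{-1}W+\eta(g)W$, and in the term $\eta(g)W$ we insert
$W=\frac1n\sum_iW_i+\frac1n(W-g)$, which is the second equation in \eqref{eq:rec}. The
result is
\begin{equation}\label{eq:D}
D:=(b-S_n)W-1=\frac1n\sum_i\bigl(\eta(g)-X_igX_i\bigr)W_i+\frac1n\,\eta(g)(W-g).
\end{equation}
The element $\eta(g)-X_igX_i$ lies in $\cA_i^\circ$, and its $\Vert\cdot\Vert_2$-norm is at
most $\Vert X_igX_i\Vert_2\leq\sqrt{\alpha_4}\,\rho$. Also
$\Vert\eta(g)\Vert\leq\alpha_2\rho$. Therefore \eqref{eq:pyth} gives
$$E[D]=0,\qquad
\Vert D\Vert_2\leq\Bigl(\sqrt{\frac{\alpha_4}n}+\frac{\alpha_2}n\Bigr)\rho^2.$$

By the definition of $D$ we have $W-R=RD$. Applying $E$, and then using
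$R=b^{-1}+b^{-1}S_nR$ and $E[D]=0$, we obtain
$$G(b)-G_n(b)=E[RD]=b^{-1}E[S_nRD].$$
The middle expression has norm at most $\rho\Vert D\Vert_2$. Since
$E[S_n^2]=\eta(1)$, the last one has norm at most
$\rho\Vert S_n\Vert_2\Vert RD\Vert_2\leq\sqrt{\alpha_2}\,\rho^2\Vert D\Vert_2$.
This proves \eqref{eq:main}.

Finally, the right-hand side of \eqref{eq:main} is at most
$$\frac{\rho^4}{\sqrt n}\sqrt{\alpha_2}\,(\sqrt{\alpha_4}+\alpha_2)
\leq c_n(b)\,\rho\leq c_n(b)\,\Vert b\Vert\,\rho^2,$$
because $1\leq\Vert\Im b\Vert\,\rho\leq\Vert b\Vert\,\rho$. So \eqref{eq:original} follows,
and the proof of Theorem \ref{thm:main} is complete.

\end{document}
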